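\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Topic}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\ideas}{\smallskip\noindent\emph{The key ideas.} }
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\fsup}{\textsc{Sup}}
\newcommand{\finf}{\textsc{Inf}}
\newcommand{\fmin}{\textsc{Min}}
\newcommand{\fmax}{\textsc{Max}}
\newcommand{\fsum}{\textsc{Sum}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\EXPTIME}{\textsc{ExpTime}}

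\title{Infimum and Supremum Automata under Probabilistic Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nested weighted automaton that reads the output of a Markov chain defines a random variable.
Chatterjee, Henzinger and Otop classified the resulting probabilistic questions for deterministic automata.
They left open the decidability of the expected value and of inclusion for $(\fsup;\fsum^+)$-automata, and a gap between $\PSPACE$ and $\EXPTIME$.
We show that the expected value of a $(\fsup;\fsum^+)$-automaton cannot be effectively compared with the fixed number $1731/560$, even for two counters with only increments and resets under the uniform distribution.
Inclusion is undecidable as well.
Every decidable exact question for infimum and supremum automata is $\PSPACE$-complete or in $\PTIME$, and all approximate questions can be solved in polynomial space.
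\end{abstract}

\section{Introduction}

\noindent\emph{Nested weighted automata.}
Many performance measures are obtained by measuring finite episodes of an infinite behavior and aggregating the measurements.
Nested weighted automata (NWA)~\cite{CHO17} follow this pattern.
A master automaton reads an infinite word and invokes slave automata, each of which evaluates a finite infix.
In an $(f;g)$-automaton the slaves aggregate their weights with $g$, and the master aggregates the results with $f$.
For instance, $(\fsup;\fsum^+)$-automata take the supremum of sums of non-negative weights, as one does for maximal response time or peak consumption.

\Topic{Probabilistic questions.}
Chatterjee, Henzinger and Otop~\cite{CHO19} studied the expected value and the distribution of a deterministic NWA on a word generated by a Markov chain.
For limit value functions and almost-surely accepting automata they gave polynomial-time algorithms.
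For $f\in\{\finf,\fsup\}$ their classification~\cite[Table~2]{CHO19} is incomplete in two respects.
First, it does not say whether the expected question is decidable for $(\fsup;\fsum^+)$-automata; they note that inclusion for these automata is open too.
Second, it places the decidable exact questions between $\PSPACE$ and $\EXPTIME$.

\Topic{Our contributions.}
We settle these problems. The resulting classification is Theorem~\ref{th:summary} and Table~\ref{tab}.
\begin{itemize}
\item \emph{The expected question.}
It is undecidable whether a $(\fsup;\fsum^+)$-automaton has expected value equal to, above, or below $1731/560$ (Theorem~\ref{th:expected}).
This holds for width~$2$ and weights $0$ and $1$, and either the distribution or the automaton can be fixed.
The earlier undecidability result for expected values~\cite[Section~8.3]{CHO19} uses negative weights and width~$8$, and it compares two automata with each other.

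\item \emph{The complexity gap.}
The exact questions placed in $\EXPTIME$ in~\cite{CHO19} are in $\PSPACE$ (Lemma~\ref{l:exact}), and all but one are $\PSPACE$-complete.
The exception is the almost-sure question for $\fsup$.
It is in $\PTIME$, even for $\fsum$ slaves (Lemma~\ref{l:as}), which corrects an entry of~\cite[Table~2]{CHO19}.

\item \emph{Approximation.}
All approximate questions can be solved in polynomial space (Lemma~\ref{l:approx}), where the previous bound was exponential time.
We do not obtain a matching lower bound here.

\item \emph{Inclusion.}
Inclusion and equivalence of deterministic $(\fsup;\fsum^+)$-automata are undecidable (Theorem~\ref{th:inclusion}).
\end{itemize}

\Topic{Technical contributions.}
The main result faces two obstacles.
The first is that a supremum of non-negative sums can only bound counters from above, whereas simulating a machine requires equality tests.
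We obtain these tests from the identity
\begin{equation}\label{eq:identity}
\sum_{b\in\{0,1\}^m}(-1)^{b_1+\dots+b_m}\prod_{i=1}^m[X_i+b_i\le n]\;=\;\prod_{i=1}^m[X_i=n],
\end{equation}
where $X_1,\dots,X_m,n$ are integers and $[\cdot]$ is the indicator of a condition.
It holds because the left side factors into the terms $[X_i\le n]-[X_i+1\le n]$.
Thus, if random bits are added to the values of the slaves, then fixing the parity of the bits changes the expected maximum exactly when all these values are equal.

The second obstacle is that words that encode no computation also contribute to the expectation, and we must know their contribution exactly.
We therefore start from one automaton whose slaves return independent values and whose expected value has a closed form.
The machine enters only through the parity of the bits.

\Topic{Related works.}
Later work on NWA includes their implementation for emptiness and universality~\cite{HMSY26}.
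For non-deterministic, non-nested automata over Markov chains, $\PSPACE$-completeness results appear in~\cite{HKMS25}, and irrational and uncomputable expected values in~\cite{MO18}.
We know of no earlier solution to the problems above.

Several of our ingredients are borrowed.
Storing a number as the offset between two quantities that wrap around at a common bound is familiar from hybrid automata~\cite{HKPV98}.
Our upper bounds refine two ideas of~\cite{CHO19}, discarding dominated slaves and truncating sums.
They combine them with space-efficient linear algebra, a standard tool in probabilistic verification~\cite{CY95}.
Inclusion is undecidable for non-deterministic weighted automata~\cite{ABK22}.
The result closest to Theorem~\ref{th:inclusion} is the undecidability of equivalence for copyless cost register automata over $(\mathbb N,\min,+)$~\cite{ACMP18}.
That proof also uses repeated doubling to make up for the lack of negative weights.
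It concerns minima, and negation does not turn it into a result on maxima of non-negative sums.

\section{Preliminaries}

We use the model of~\cite{CHO19}. All automata are deterministic.

\Paragraph{Nested weighted automata.}
An NWA $\A$ consists of a \emph{master}, which is a B\"uchi automaton, and finitely many \emph{slaves}, which are automata over finite words with integer weights on transitions.
Accepting states of slaves have no outgoing transitions.
Any other missing transition leads to a non-accepting sink.

Each transition of the master is labeled by a slave.
When the master takes the transition on the $i$-th letter of $w$, it \emph{invokes} that slave.
The slave reads $w[i]w[i+1]\cdots$ until it reaches an accepting state, where it \emph{terminates} and returns a value.
A slave whose initial state is accepting is \emph{silent}: it reads nothing and returns nothing.
The word is \emph{accepted} if the master visits accepting states infinitely often, every invoked slave terminates, and infinitely many invocations are non-silent.
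The \emph{width} of $\A$ is the largest number of slaves that read a common position of an accepted word.

\Paragraph{Value functions.}
In an $(f;g)$-automaton each slave returns $g$ of its sequence of weights.
The value $\A(w)$ of an accepted word is $f$ of the returned values, and other words have value $\infty$.
We consider $f\in\{\finf,\fsup\}$ and $g\in\{\fmin,\fmax,\fsum^B,\fsum^+,\fsum\}$.
Here $\fsum^+$ is the sum of absolute values.
For $B\geq1$, the function $\fsum^B$ is the sum if all partial sums lie in $[-B,B]$, and otherwise it is the bound $-B$ or $B$ that is crossed first.

\Paragraph{Markov chains.}
A Markov chain $\MC$ has a finite set $S$ of states, an initial state, and edges $(s,a,s')$ labeled by letters.
The edges carry rational probabilities, which sum to $1$ at every state.
The chain defines a probability measure $\Prob_\MC$ on infinite words.
We write $\U$ for the uniform measure.

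\Paragraph{Register machines.}
A \emph{register machine} $\M$ has finitely many control states, including an initial and a halting one, and one register with initial value $1$.
Its rules have the form $(p,\alpha,\beta,\rho,q)$ with $\alpha,\beta\in\{1,2,3\}$ and $\rho\in\{0,1,2\}$.
For every integer $t\ge0$, such a rule leads from state $p$ with value $\alpha t+\rho$ to state $q$ with value $\beta t+\rho$.
The machine \emph{halts} if it can reach the halting state.
A \emph{control path} is a sequence of rules that leads from the initial to the halting state when the register is disregarded.

Halting is undecidable, by Minsky's encoding of two counters $x,y$ as $2^x3^y$~\cite{Min67}.
The triples $(\alpha,\beta,\rho)=(1,2,0),(1,3,0)$ are the increments, $(2,1,0),(3,1,0)$ are the decrements, and $(2,2,1),(3,3,1),(3,3,2)$ are the zero tests.

\section{Problems}

Let $\E_\MC(\A)$ be the expected value of $\A$, and let $\D_{\MC,\A}(\lambda)=\Prob_\MC(\A(w)\le\lambda)$.
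The \emph{expected question} and the \emph{distribution question} ask for these numbers.
As decision problems, they ask how the number compares with a given rational.
The \emph{almost-sure question} asks whether $\D_{\MC,\A}(\lambda)=1$.
These three are the \emph{exact} questions.
The \emph{approximate} questions ask for $\E_\MC(\A)$ or $\D_{\MC,\A}(\lambda)$ up to a given additive error $\epsilon>0$, where an infinite expected value must be reported as such.

If $\A$ rejects with positive probability, then its expected value is infinite or undefined.
Hence the expected questions are asked only for automata that accept almost surely, a property decidable in polynomial time~\cite[Section~6.1]{CHO19}.
The distribution questions carry no such assumption.

As in~\cite{CHO19}, weights are written in unary.
All other numbers, including $B$ and $\epsilon$, are written in binary.
Space bounds do not count the output.

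\section{Results on the expected question for \texorpdfstring{$(\fsup;\fsum^+)$}{(Sup;Sum+)}-automata}

Throughout this section $\lambda_0=1731/560$.

\begin{thm}\label{th:expected}
For each relation ${\bowtie}\in\{<,\le,=,\ge,>\}$ the following problems are undecidable.
\begin{enumerate}
\item Given an almost-surely accepting $(\fsup;\fsum^+)$-automaton $\A$ of width $2$ with weights in $\{0,1\}$, decide whether $\E_\U(\A)\bowtie\lambda_0$.
\item For one fixed such automaton $\A_0$: given a Markov chain $\MC$ under which $\A_0$ accepts almost surely, decide whether $\E_\MC(\A_0)\bowtie\lambda_0$.
\end{enumerate}
\end{thm}

\noindent\emph{Overview.}
We define $\A_0$ and show that $\E_\U(\A_0)=\lambda_0$.
We then alter one bit of its input and compute the effect on the expected value.
Finally, we arrange that the effect is non-zero exactly when a given machine halts.

\subsection{An automaton with a known expected value}

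The alphabet is $\Sigma=\{a_1,a_2,r_1,r_2\}\times\{0,1\}\times\{0,1\}$, which has $16$ letters.
The three components of a letter are its \emph{command}, its \emph{stop bit} and its \emph{flag}.
Letters with command $a_j$ or $r_j$ belong to \emph{track} $j$.
The automaton $\A_0$ skips the first letter and then works in two phases.

\Paragraph{The main phase.}
Both tracks are initially open.
The letters of an open track $j$ are grouped into \emph{blocks}.
A block consists of $X\ge0$ letters with command $a_j$ followed by one letter with command $r_j$, and letters of the other track may be interleaved with it.
We call $X$ the \emph{size} of the block, and the flag $b$ of its last letter the \emph{flag} of the block.
If that last letter has stop bit $1$, the track is closed and its later letters are ignored.
The phase ends when both tracks are closed.

For each block one slave returns $X+b$.
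It has weight $1$ on $a_j$, weight $b$ on the final $r_j$, and weight $0$ on the other track.
The first slave of track $1$ is invoked at position $1$ and skips that letter.
The first slave of track $2$ is invoked at position $2$.
Every later slave is invoked just after the previous block of its track ends.
At most one block ends at each position, so no position requires two invocations.

\Paragraph{The final phase.}
Fix $\Sigma_9,\Sigma_4\subseteq\Sigma$ with $9$ and $4$ letters.
The following slave is run twice in succession.
It continues as long as its first letter is in $\Sigma_9$ and each later letter is in $\Sigma_4$, with weight $1$ for each such letter.
On the first letter that fails the test it terminates with weight $0$.
Let $Z_1,Z_2$ be the two returned values and let $Z=\max(Z_1,Z_2)$.
Afterwards the master stays in its only accepting state and invokes, at every step, a one-step slave that returns $0$.

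The automaton $\A_0$ has width $2$ and accepts almost surely under $\U$.

\begin{lem}\label{l:base}
We have $\E_\U(\A_0)=\lambda_0$.
\end{lem}
\begin{proof}
For an integer $n\ge0$ let $x_n=\frac34 2^{-n}$.
Under $\U$, the subsequences formed by the two tracks are independent sequences of independent uniform letters.
Hence sizes, flags and stop bits of all blocks are independent, with $\Prob(X\ge k)=2^{-k}$.
In particular,
\[
\Prob(X+b>n)=\tfrac12\bigl(2^{-n-1}+2^{-n}\bigr)=x_n .
\]
A track has $m\ge1$ blocks with probability $2^{-m}$.
So all its slaves return at most $n$ with probability
\[
\sum_{m\ge1}2^{-m}(1-x_n)^m=\frac{1-x_n}{1+x_n}.
\]
The final phase reads fresh letters.
Thus $Z_1$ and $Z_2$ are independent of each other and of the main phase, and $\Prob(Z_i>n)=\frac9{16}4^{-n}=x_n^2$.
These two slaves cancel the denominators:
\[
\D_{\U,\A_0}(n)=\Bigl(\frac{1-x_n}{1+x_n}\Bigr)^2(1-x_n^2)^2=(1-x_n)^4 .
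\]
The values of $\A_0$ are almost surely non-negative integers, so
\[
\E_\U(\A_0)=\sum_{n\ge0}\bigl(4x_n-6x_n^2+4x_n^3-x_n^4\bigr)
=6-\frac92+\frac{27}{14}-\frac{27}{80}=\frac{1731}{560}.\qedhere
\]
\end{proof}

\begin{rem}[Irrational expected values]\label{r:irrational}
A single track without $Z_1,Z_2$ gives an automaton of width $1$ with expected value
\[
\sum_{n\ge0}\frac{2x_n}{1+x_n}=\frac32\sum_{n\ge0}\frac1{2^n+3/4}.
\]
This number is irrational.
Indeed, Borwein~\cite{Bor91} proved that $\sum_{n\ge1}1/(q^n+r)$ is irrational for every integer $q\ge2$ and every rational $r>0$.
\end{rem}

\subsection{Equality tests from parity}

The \emph{skeleton} of a word is the sequence of commands and stop bits read in the main phase.
We write $c$ for a command $c$ with stop bit $0$, and $\bar c$ for the same command with stop bit $1$.
A skeleton $\sigma$ determines the number $m(\sigma)$ of blocks and their sizes.
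It is \emph{balanced} if all its blocks, on both tracks, have the same size, which we then denote by $n(\sigma)$.

Let $R$ be a regular set of skeletons and let $\kappa\in\{0,1\}$.
We define a deterministic letter-to-letter transducer $T$ that copies its input, with one exception.
If the skeleton belongs to $R$, then $T$ resets the flag of the last letter of the main phase so that the flags of all blocks sum to $\kappa$ modulo $2$.
Finitely many states suffice: $T$ stores which tracks are open, the parity of the flags of the finished blocks, and the state of a deterministic automaton for $R$.

Let $\A_T$ be the NWA with $\A_T(w)=\A_0(T(w))$ obtained as follows.
Its master simulates $T$ together with the master of $\A_0$.
It has one slave for each slave of $\A_0$ and each state of $T$, and this slave continues the simulation of $T$ on its own.
On the main phase flags do not affect invocations or terminations, and $T$ alters no other letter.
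So $\A_T$ has width $2$ and accepts almost surely.

\begin{lem}\label{l:parity}
Let $\Prob(\sigma)$ be the probability under $\U$ that the skeleton is $\sigma$. Then
\[
\E_\U(\A_T)=\lambda_0-(-1)^\kappa\sum_{\substack{\sigma\in R\\ \sigma\text{ balanced}}}\Prob(\sigma)\,2^{-m(\sigma)}\,\Prob\bigl(Z\le n(\sigma)\bigr),
\]
and every term of the sum is positive.
\end{lem}
\begin{proof}
Condition on a skeleton $\sigma$ with block sizes $X_1,\dots,X_m$.
The vector $b$ of block flags is then uniform on $\{0,1\}^m$ and independent of $Z$.
The value of $\A_0$ is $\max(Z,X_1+b_1,\dots,X_m+b_m)$.

If $\sigma\notin R$, the transducer changes nothing.
If $\sigma\in R$, it makes $b$ uniform on the vectors of parity $\kappa$, still independently of $Z$.
The probability of a vector $b$ thus changes from $2^{-m}$ to $2^{-m}\bigl(1+(-1)^{\kappa+b_1+\dots+b_m}\bigr)$.
By~\eqref{eq:identity}, for every integer $n\ge0$,
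\[
\Prob(\A_T\le n\mid\sigma)-\Prob(\A_0\le n\mid\sigma)
=(-1)^\kappa\,2^{-m}\,\Prob(Z\le n)\prod_{i=1}^m[X_i=n].
\]
Multiply by $\Prob(\sigma)$ and sum over $\sigma\in R$ and $n\geq0$.
All terms have the same sign, and their absolute values sum to at most $1$.
The formula now follows from $\E_\U(\A)=\sum_{n\ge0}(1-\D_{\U,\A}(n))$ and Lemma~\ref{l:base}.
Finally, every skeleton has positive probability, and $\Prob(Z\le n)\ge(7/16)^2$.
\end{proof}

\subsection{Encoding computations}

\ideas
In a balanced skeleton each track is reset exactly when it reaches the common size $n$.
The lead of one track over the other therefore survives the resets, and we use it as the register.

\begin{lem}\label{l:encoding}
From a register machine $\M$ one can compute a regular set $R$ of skeletons that contains a balanced skeleton if and only if $\M$ halts.
\end{lem}
\begin{proof}
For a rule $\tau=(p,\alpha,\beta,\rho,q)$ let
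\[
R_\tau=(a_1a_2)^*\;r_1\;(a_2^\alpha a_1^\beta)^*\,(a_1a_2)^\rho\;r_2 .
\]
Let $R$ be the union, over all control paths $\tau_1\cdots\tau_\ell$, of the languages
\[
a_1\,R_{\tau_1}\cdots R_{\tau_\ell}\;a_1^*\,a_2^*\,\bar r_1\,\bar r_2 .
\]
The control paths form a regular language, so $R$ is effectively regular.

Consider the current sizes of the two unfinished blocks.
After the first command they are $(1,0)$.
Suppose they are $(x,0)$ before a factor $(a_1a_2)^k r_1(a_2^\alpha a_1^\beta)^t(a_1a_2)^\rho r_2$.
The two blocks that end in this factor have sizes
\[
x+k\qquad\text{and}\qquad k+\alpha t+\rho,
\]
and after the factor the current sizes are $(\beta t+\rho,0)$.
The two finished blocks have the same size if and only if $x=\alpha t+\rho$.
In that case the factor performs the rule $\tau$ on the value $x$.
By induction, a balanced skeleton in $R$ yields a halting computation.

Conversely, take a halting computation with register values $x_0=1,x_1,\dots,x_\ell$, and let $n$ be the largest of them.
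In the $i$-th factor choose $k=n-x_{i-1}$ and the number $t$ used by the $i$-th step.
End with $a_1^{n-x_\ell}a_2^n\bar r_1\bar r_2$.
Then every block has size $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expected}]
Given $\M$, take $R$ from Lemma~\ref{l:encoding} and apply Lemma~\ref{l:parity}.
If $\M$ does not halt, then $\E_\U(\A_T)=\lambda_0$ for both values of $\kappa$.
If $\M$ halts, then $\E_\U(\A_T)>\lambda_0$ for $\kappa=1$ and $\E_\U(\A_T)<\lambda_0$ for $\kappa=0$.
This proves (1) for all five relations.

For (2), let $\MC$ be the Markov chain on the states of $T$ that feeds a uniform letter to $T$ at each step and emits the output.
Then $\A_0$ accepts almost surely under $\MC$, and $\E_\MC(\A_0)=\E_\U(\A_T)$.
\end{proof}

\begin{rem}[Two letters and two monitor counters]
Spell each letter of $\Sigma$ with four bits.
Each invocation in $\A_T$ is determined by the preceding letters, and each weight can be charged on the fourth bit.
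So part (1) holds over a binary alphabet.
The first two bits of each group leave room to terminate a counter and to start one.
Hence it also holds for automata with two monitor counters~\cite[Section~3.1]{CHO19} whose only updates are $+0$ and $+1$.
\end{rem}

\section{Results on complexity}

Let $Q$ be the set of all states of the master and the slaves, and let $N=|Q|\cdot|S|$.
Let $W\ge1$ bound the absolute values of the weights.

\subsection{Basic facts about executions of slaves}

The \emph{base chain} is the product of the master and $\MC$, restricted to reachable states and edges of positive probability.
We regard the input word as the label of a random path of the base chain.
An \emph{execution} is a finite path whose first edge invokes a non-silent slave and whose label takes this slave to an accepting state.

Almost every path of a finite Markov chain enters a bottom strongly connected component (bottom SCC) and then contains each finite path of that component infinitely often~\cite[Chapter~10]{BK08}.
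This gives the following property.
\begin{itemize}
\item[$(*)$] For almost every path with an accepted label, some execution begins in the bottom SCC $D$ that the path enters.
The slaves invoked inside $D$ return exactly the values of the executions that begin in $D$.
\end{itemize}

For a set $D$ of edges, we describe the executions that begin in $D$ by a weighted graph $G_D$.
Its vertices are a source and the pairs of a slave state and a state of $\MC$.
Edges out of the source describe the first step of a slave invoked on an edge of $D$, and the other edges describe later steps.
We keep only the vertices that lie on a path from the source to an accepting slave state.
Such paths correspond to executions, and $G_D$ has at most $N$ vertices.

\begin{lem}\label{l:graph}
Suppose that some execution begins in $D$, and let $K\ge2NW$.
Let $\mu_D$ and $\mu_D^K$ be the suprema of $\fsum$ and of $\fsum^K$ over these executions.
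If $G_D$ has a cycle of positive weight, then $\mu_D=\infty$ and $\mu_D^K=K$.
Otherwise $\mu_D=\mu_D^K\in[-NW,NW]$.
The value $\mu_D$ can be computed in polynomial time.
\end{lem}
\begin{proof}
Suppose there is a positive cycle, which we may take to be simple.
Reach it by a simple path, repeat it many times, and then finish the execution.
The partial sums stay above $-2NW$ until they exceed $K$, and the total can be made arbitrarily large.

Otherwise every path of $G_D$ has weight at most $NW$, so no execution crosses $K$.
A shortest execution crosses neither bound and has weight at least $-NW$.
An execution that crosses $-K$ has sum less than $-K+NW\le-NW$, and its $\fsum^K$ value is $-K$.
Hence both suprema equal the maximum over the executions that cross neither bound.
The Bellman--Ford algorithm distinguishes the two cases and computes $\mu_D$.
\end{proof}

\subsection{Upper bounds for the exact questions}

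\ideas
Slaves in the same state have the same future, so it suffices to remember the best partial value for each state.
This gives a Markov chain of exponential size, which we analyze without storing it.

We use two standard facts.
Graph reachability can be decided in space $O(\log^2 n)$ on inputs of length $n$~\cite{Sav70}.
Determinants of integer matrices can be computed in the same space~\cite{Ber84,Bor77}.
If an input has exponential length and each of its bits can be computed in polynomial space, then these algorithms run in polynomial space, by recomputing input bits on demand.

\begin{lem}\label{l:exact}
Let $f\in\{\finf,\fsup\}$.
The following rational numbers can be computed, and compared with a given rational, in polynomial space:
\begin{enumerate}
\item $\E_\MC(\A)$ and $\D_{\MC,\A}(\lambda)$ for $(f;g)$-automata with $g\in\{\fmin,\fmax,\fsum^B\}$;
\item $\D_{\MC,\A}(\lambda)$ for $(f;\fsum^+)$-automata, and $\E_\MC(\A)$ for $(\finf;\fsum^+)$-automata.
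\end{enumerate}
\end{lem}
\begin{proof}
We prove (1) for $\fsup$. For $\finf$, reverse the order on partial and returned values.

\Paragraph{Partial values.}
For $\fmin$ and $\fmax$, the \emph{partial value} of a slave is its least or greatest weight so far, initially $+\infty$ or $-\infty$ respectively.
For $\fsum^B$ it is the current sum, which is permanently replaced by $+\infty$ or $-\infty$ once $B$ or $-B$ is crossed.
In each case, the next partial value is a non-decreasing function of the current one, for every fixed weight.
The returned value is a non-decreasing function of the last partial value.
So if two running slaves are in the same state, they terminate together or not at all, and the one with the larger partial value returns at least as much as the other.

\Paragraph{The chain $\mathcal C$.}
A state of $\mathcal C$ is a tuple $(s,q,\varphi,z,O)$ with the following components:
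\begin{itemize}
\item $s$ and $q$ are the states of $\MC$ and of the master;
\item $\varphi$ maps each state occupied by a running slave to the largest partial value of a slave in that state;
\item $z$ is the largest value returned so far, initially $-\infty$;
\item $O$ is a set of slave states, initially empty.
\end{itemize}
The chain follows the edges of $\MC$.
On a letter $a$ it adds the newly invoked slave, if that slave is non-silent, and advances all recorded slaves by $a$.
It removes those that terminate, updates $z$ with their values, and keeps the largest partial value in each remaining state.
By the previous paragraph, this maintains $\varphi$ and $z$ correctly.

The set $O$ is the breakpoint set of~\cite{MH84}.
If it is non-empty, it is replaced by its non-accepting $a$-successors.
Otherwise it is replaced by the domain of the new $\varphi$.
All slaves terminate if and only if $O$ is empty infinitely often.

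States of $\mathcal C$ have polynomial length, and transition probabilities can be computed in polynomial time.

\Paragraph{Bottom components.}
The component $z$ never decreases, so it is constant on each bottom SCC of $\mathcal C$.
Call a bottom SCC \emph{accepting} if it contains a state with accepting $q$, a state with $O=\emptyset$, and an edge that invokes a non-silent slave.
Almost every path that enters an accepting bottom SCC has an accepted label of value $z$.
Every path that enters any other bottom SCC has a rejected label.
By reachability tests we can decide in polynomial space whether a state lies in a bottom SCC, and whether that SCC is accepting.

\Paragraph{The linear system.}
Define $h$ on the states of bottom SCCs.
On accepting SCCs, let $h=[z\le\lambda]$ for the distribution question and $h=z$ for the expected question.
On the other SCCs let $h=0$; for the expected question these are unreachable.
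Let $P$ be the transition matrix of the reachable part of $\mathcal C$, and consider the system
\[
y_c=h(c)\quad\text{if $c$ lies in a bottom SCC},\qquad
y_c=\sum_{c'}P(c,c')\,y_{c'}\quad\text{otherwise}.
\]
It has a unique solution, because a bottom SCC is reached almost surely from every state.
The entry at the initial state is the number we want.

Multiply the system by a common denominator of the probabilities of $\MC$.
By Cramer's rule, the answer is a quotient of two integer determinants of exponential dimension, whose matrix entries can be computed in polynomial space.
So both determinants can be computed in polynomial space.
Multiplication and comparison of integers need only logarithmic space, so the quotient can also be compared with a rational in polynomial space.

\Paragraph{Proof of (2).}
Replace all weights by their absolute values.
Then $\fsum^K=\min(K,\fsum^+)$.
For an integer $K>|\lambda|$, replacing $\fsum^+$ by $\fsum^K$ does not change which words have value at most $\lambda$.
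For the expected question with $f=\finf$, property $(*)$ shows that almost surely some slave follows an execution with at most $N$ edges.
The value of the word is then at most $NW$, and we may replace $\fsum^+$ by $\fsum^{NW}$.
In both cases (1) applies.
\end{proof}

\subsection{Upper bounds for the approximate questions}

\ideas
We replace $\fsum$ by $\fsum^K$ for an exponentially large $K$.
Lemma~\ref{l:graph} controls the slaves invoked in a bottom SCC.
The slaves invoked earlier are unlikely to run long enough to reach the bound.

\begin{lem}\label{l:approx}
For $f\in\{\finf,\fsup\}$ and all five functions $g$, the approximate questions for $(f;g)$-automata can be solved in polynomial space.
\end{lem}
\begin{proof}
By Lemma~\ref{l:exact}, and since $\fsum^+$ is a special case of $\fsum$, it suffices to treat $g=\fsum$.
We take $f=\fsup$; the case of $\finf$ is symmetric.
Let $p$ be the least positive probability in $\MC$ and let $\gamma=p^N$.
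Choose the least integer $k$ with
\[
k>|\lambda|\qquad\text{and}\qquad k\ge\frac{32N(N+1)W}{\gamma^4\epsilon},
\]
taking $\lambda=0$ for the expected question.
Then $K=2NWk$ has polynomially many bits.
Let $\A^K$ be $\A$ with $\fsum$ replaced by $\fsum^K$.
Both automata accept the same words.

\Paragraph{Early slaves.}
Let $t_0$ be the number of steps after which the base chain enters a bottom SCC, and call this SCC $D$.
The slaves invoked in the first $t_0$ steps are \emph{early}.
Let $L$ be the least $t\ge t_0$ such that all early slaves have terminated after $t$ steps, or $\infty$ if there is no such $t$.

From every state a bottom SCC is reachable within $N$ steps, so $\Prob(t_0>Nj)\le(1-\gamma)^j$.
After $t_0$ steps the running slaves occupy at most $N$ states.
A slave that can still terminate can do so within $N$ steps.
So for each of these states, the probability that its slaves terminate, but only after more than $Nj$ further steps, is at most $(1-\gamma)^j$.
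Hence
\[
\Prob(2Nj<L<\infty)\le(N+1)(1-\gamma)^j .
\]
Let $\eta$ be the expectation of the variable that equals $L$ when $2Nk<L<\infty$ and is $0$ otherwise.
Using $e^{-y}\le2/y^2$ for $y>0$, we get
\[
\eta\le2N(N+1)\sum_{j\ge k}(j+1)(1-\gamma)^j
\le2N(N+1)\,\frac{(k+1)e^{-\gamma k}}{\gamma^2}
\le\frac{8N(N+1)}{\gamma^4k}\le\frac{\epsilon}{4W}.
\]

\Paragraph{Comparing $\A$ and $\A^K$.}
By $(*)$, on almost every path with an accepted label $w$, the value $\A(w)$ is the maximum of $\mu_D$ and the values of the early slaves.
The same holds for $\A^K(w)$ with $\mu^K_D$.
In both automata the early slaves return values in $[-WL,WL]$.
If $L\le2Nk$, they return the same values in both.
In that case Lemma~\ref{l:graph} shows that either $\A(w)=\A^K(w)$, or $\A(w)=\infty$ and $\A^K(w)=K>\lambda$.
Therefore
\[
|\D_{\MC,\A}(\lambda)-\D_{\MC,\A^K}(\lambda)|\le\Prob(2Nk<L<\infty)\le\eta\le\epsilon/2 .
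\]

For the expected question, first compute $\mu_D$ for all bottom SCCs $D$.
The value of $\A$ is almost surely at least $-NW$.
So if some $\mu_D$ is infinite, then $\E_\MC(\A)=\infty$.
Otherwise $\mu_D=\mu_D^K$ for all $D$.
The two values then agree when $L\le2Nk$ and differ by at most $2WL$ in general, so
\[
|\E_\MC(\A)-\E_\MC(\A^K)|\le2W\eta\le\epsilon/2 .
\]
Finally, bisection with the comparisons of Lemma~\ref{l:exact} finds the answer for $\A^K$ up to $\epsilon/2$.
\end{proof}

\subsection{The almost-sure question for the supremum}

\begin{lem}\label{l:as}
For all five functions $g$, the almost-sure question for $(\fsup;g)$-automata is in $\PTIME$.
\end{lem}
\begin{proof}
Every execution occurs with positive probability.
Hence $\D_{\MC,\A}(\lambda)=1$ if and only if $\A$ accepts almost surely and no execution has value above $\lambda$.
The first condition can be checked in polynomial time.
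For the second, let $D$ be the set of all edges of the base chain.
Lemma~\ref{l:graph} gives the supremum of the values of executions for $\fsum$, for $\fsum^+$, and for $\fsum^B$ with $B\ge2NW$.
In the remaining cases there are only polynomially many partial values.
We add them to the vertices of $G_D$ and test reachability.
\end{proof}

\begin{rem}[Limits of duality]\label{r:duality}
In~\cite[Table~2]{CHO19} the almost-sure question is listed as $\PSPACE$-hard, and as uncomputable for $\fsum$, for both $\finf$ and $\fsup$.
The proofs there treat $\finf$ and pass to $\fsup$ by negating weights.
For an almost-surely accepting automaton and an integer $\lambda$, negation turns the statement $\D(\lambda)=1$ into $\D(-\lambda-1)=0$.
So for $\fsup$ those proofs establish hardness of the distribution question, but not of the almost-sure question.
\end{rem}

\subsection{The classification}

\begin{table}[ht]
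\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $\fmin,\fmax,\fsum^B$ & $\fsum^+$ & $\fsum$\\
\hline
Expected value, $\finf$ & $\PSPACE$-complete & $\PSPACE$-complete & undecidable\\
Expected value, $\fsup$ & $\PSPACE$-complete & undecidable & undecidable\\
\hline
Distribution & $\PSPACE$-complete & $\PSPACE$-complete & undecidable$^\dagger$\\
\hline
Almost-sure, $\finf$ & $\PSPACE$-complete & $\PSPACE$-complete & undecidable$^\dagger$\\
Almost-sure, $\fsup$ & $\PTIME$ & $\PTIME$ & $\PTIME$\\
\hline
Approximate & \multicolumn{3}{c|}{in polynomial space, \#P-hard$^\dagger$}\\
\hline
\end{tabular}
\caption{The probabilistic questions for deterministic $(\finf;g)$- and $(\fsup;g)$-automata, with $g$ in the columns.
The $\PSPACE$ lower bounds and the results marked $\dagger$ are due to~\cite{CHO19}.}
\label{tab}
\end{table}

\begin{thm}\label{th:summary}
The probabilistic questions for deterministic $(\finf;g)$- and $(\fsup;g)$-automata have the decidability and complexity shown in Table~\ref{tab}.
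\end{thm}
\begin{proof}
The upper bounds are Lemmas~\ref{l:exact}, \ref{l:approx} and~\ref{l:as}.
The undecidable expected questions follow from Theorem~\ref{th:expected}, after negating the weights in the case of $(\finf;\fsum)$.

The remaining lower bounds come from~\cite[Sections~8.1 and~8.3]{CHO19}.
It is shown there that the approximate questions are \#P-hard for every $g$.
It is also shown that $\D_{\U,\A}(-1)=1$ is undecidable for almost-surely accepting $(\finf;\fsum)$-automata.
By Remark~\ref{r:duality}, the distribution question is then undecidable for $\fsup$ too.

Finally, for every $g$, it is shown there that deciding $\Prob_\U(\A(w)=1)>0$ is $\PSPACE$-hard for almost-surely accepting $(\finf;g)$-automata whose slaves return only $0$ or $1$.
This gives hardness of the three exact questions for $\finf$.
Exchanging the returned values $0$ and $1$ in that construction gives a $(\fsup;g)$-automaton with value $1-\A(w)$ on accepted words.
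This gives hardness of the expected and distribution questions for $\fsup$.
\end{proof}

\section{Discussion}

\subsection{Quantitative inclusion}

The \emph{inclusion} problem asks whether $\A_1(w)\le\A_2(w)$ for all words $w$.
The \emph{equivalence} problem asks whether $\A_1(w)=\A_2(w)$ for all $w$.
Parity bits do not help here, because there is no average in which terms could cancel.

\ideas
We compare every slave with the first one, and we let all slaves run to the end of the encoded computation.
A late slave has missed a prefix of the input.
If successive configurations double in length, it can make up for that prefix by counting its first configuration twice.
The slaves themselves verify the doubling, one configuration at a time.

\begin{thm}\label{th:inclusion}
Inclusion and equivalence are undecidable for deterministic $(\fsup;\fsum^+)$-automata.
It is also undecidable whether $\Prob_\U(\A_1(w)\le\A_2(w))=1$ for two such automata that accept almost surely.
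\end{thm}
\begin{proof}
Let $\M$ be a register machine.
We use letters $\mathtt i,\mathtt o,\mathtt p$ (input, output, padding) and separators $\#,\&,\$$.
Let $F$ be the regular set of words
\[
\#^5u_0\,\#^5u_1\cdots\#^5u_\ell\;\&\,u_{\ell+1}\,\$
\]
for which $u_0\in\mathtt o\,\mathtt p^*$, $u_{\ell+1}\in\mathtt i^*\mathtt p^*$, and there is a control path $\tau_1\cdots\tau_\ell$ such that
\[
u_j\in(\mathtt i^\alpha\mathtt o^\beta)^*(\mathtt i\mathtt o)^\rho\,\mathtt p^*
\qquad\text{whenever }\tau_j=(p,\alpha,\beta,\rho,q).
\]
Let $x_j$ and $y_j$ be the numbers of letters $\mathtt i$ and $\mathtt o$ in $u_j$, and let $z_j=|u_j|$.
Call the word \emph{correct} if $x_{j+1}=y_j$ and $z_{j+1}=2z_j$ for $0\le j\le\ell$.
A correct word describes a halting computation.
Conversely, a halting computation can be padded to a correct word, with $z_0$ equal to twice the largest register value.

\Paragraph{The automaton $\A_2$.}
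Put $S_j=2z_j+z_{j+1}+\dots+z_{\ell+1}$, so that $S_{j+1}-S_j=z_{j+1}-2z_j$.
On the five letters $\#$ before $u_j$, the master invokes five slaves, which run until the first $\$$.
The first returns $S_j$, and the other four return
\[
S_j\pm(z_{j+1}-2z_j)\qquad\text{and}\qquad S_j\pm(x_{j+1}-y_j).
\]
Non-negative weights suffice.
Indeed, $S_j$ is computed with weight $2$ on $u_j$, weight $1$ on later segments, and weight $0$ on separators.
The corrections change the weights on $u_j$ by at most $2$ and those on $u_{j+1}$ by at most $1$.

On inputs of any other shape, the slaves use arbitrary non-negative weights and still terminate at the first $\$$.
After that letter the master stays in its only accepting state and invokes one-step slaves that return $0$.
Thus $\A_2$ accepts exactly the words that contain $\$$.

We claim that a word of $F$ is correct if and only if no slave returns more than $S_0$.
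If the word is correct, then all corrections vanish and $S_j=S_0$ for all $j$.
Conversely, suppose that no slave exceeds $S_0$ and that $S_j=S_0$ for some $j\le\ell$.
Each correction at $u_j$ occurs with both signs, so both corrections vanish, and $S_{j+1}=S_j=S_0$.
The claim follows by induction on $j$.

\Paragraph{The automaton $\A_1$.}
It differs from $\A_2$ only in the slave invoked at position $1$.
This slave also checks whether the prefix up to the first $\$$ belongs to $F$, and if so it returns $S_0+1$ instead of $S_0$.
Then $\A_1(w)\ge\A_2(w)$ for all $w$.
By the claim, the inequality is strict exactly when $w$ begins with a correct word.
Such words $w$ exist, and then have positive probability, if and only if $\M$ halts.
\end{proof}

\subsection{Limit value functions without almost-sure acceptance}

For the master value functions \textsc{LimInf}, \textsc{LimSup} and \textsc{LimAvg}, the distribution question without almost-sure acceptance is shown in~\cite[Section~10.1]{CHO19} to be $\PSPACE$-hard and solvable in exponential time.
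The algorithm there selects certain bottom SCCs of the base chain in polynomial time.
It then computes the probability that the word is accepted and its path enters a selected SCC.

Acceptance does not depend on weights.
So we can obtain this probability from the chain $\mathcal C$ of Lemma~\ref{l:exact} with all weights set to $0$.
We let $h=1$ on the accepting bottom SCCs that project into a selected SCC, and $h=0$ on the others.
Hence this question is $\PSPACE$-complete as well.

\section{Conclusions}

Every exact probabilistic question for deterministic infimum and supremum automata is now known to be in $\PTIME$, $\PSPACE$-complete, or undecidable.
For $(\fsup;\fsum^+)$-automata, each value of the distribution is a computable rational and the expected value can be approximated in polynomial space.
Nevertheless, two counters suffice to make comparison of the expected value with a fixed rational undecidable.

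Three finer problems remain open.
The approximate questions lie between \#P-hardness and polynomial space.
Theorem~\ref{th:expected} does not cover width $1$, where expected values can already be irrational (Remark~\ref{r:irrational}).
Finally, the automata in Theorem~\ref{th:inclusion} have unbounded width, and we have not determined the status of inclusion for bounded width.

\end{document}
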